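\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}
\newcommand{\uI}{\underline{I}}
\newcommand{\uv}{\underline{v}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Search and Competition with General Learning Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the search market of Jain and Whitmeyer (2021), in which consumers decide how much to learn at each firm, without assuming quadratic information costs or unbounded values. When prices are revealed after learning, the equilibrium is essentially unique for every prior and every differentiable, strictly convex cost of the posterior mean. For more general costs, uniqueness already fails with three states. At small search costs, dearer information lowers hidden prices and benefits consumers, whereas it lowers observable prices if the elasticity of marginal cost is below two and raises them if it is above two. Consumers prefer observable prices if the prior does not constrain learning and the reciprocal of the cost's curvature is convex. No higher power of the reciprocal suffices. With two possible values and cheap information, price transparency can eliminate consumer surplus, whatever the cost function.
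\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D83; L13

\section{Introduction}

Shopping takes two kinds of effort. A consumer has to reach a seller, and once there she has to work out how much she likes the product. Someone renting a flat crosses town to see it, then decides whether to run the taps, time the walk to the station or talk to the neighbors. She may know the full rent before she starts, or she may discover the fees only when she is handed the lease.

\citet{JW}, henceforth JW, build this into a random search market and reach three conclusions. First, when the price is revealed after learning, there is an essentially unique equilibrium, with dispersed prices (their Theorems 6.2 and 6.5). Second, information costs, unlike search costs, can lower prices and benefit consumers (Proposition 5.4 and Lemma 6.9). Third, consumers are strictly better off when they see the price before they learn (Proposition 7.2). All three are derived for one technology: values are unbounded, and a signal costs a multiple of the variance of the posterior mean.

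Which of these conclusions come from flexible learning, and which from the quadratic cost? To find out, we allow any prior with a finite mean and any differentiable, strictly convex cost $\phi$ of the posterior mean. Firms may price asymmetrically or at random.

The first conclusion survives in full (Theorem \ref{market}). The new difficulty is that the prior may limit what a consumer can learn. Prices then have atoms and there is no closed form. Nevertheless, the cutoff value that a consumer must reach before she buys rises stochastically with her continuation value, and this yields uniqueness. The natural extension to all posterior-separable costs is false (Proposition \ref{three}).

The second conclusion depends on timing. For smooth costs and small search costs, a higher information cost lowers the entire distribution of hidden prices and benefits consumers (Theorem \ref{hidstat}). With observable prices it hurts consumers, and the price can move either way (Theorem \ref{obsstat}). The dividing line is an elasticity of marginal cost equal to two. The quadratic cost has elasticity one, while the entropy cost has elasticity above two when information is cheap.

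The third conclusion has a sharp limit. If the prior does not constrain learning, it holds at every search cost provided that $1/\phi''$ is convex. It can fail if only some higher power of $1/\phi''$ is convex (Theorem \ref{transp}). When there are two possible values and information is cheap, it can fail for every cost function, the quadratic included (Theorem \ref{binary}).

After reviewing the literature, we set up the model in Section \ref{model} and solve the consumer's problem in Section \ref{consumer}. Sections \ref{observable} and \ref{hidden} treat observable and hidden prices, Section \ref{who} compares them, and Section \ref{discussion} lists what remains open. Proofs are in the appendix.

\subsection{Related Work}

The market is that of JW, who combine the search model of \citet{Wol} with the learning model of \citet{BSV}. A visit with a hidden price is the bilateral trade game of \citet{RRS}. They show, for smooth costs more general than ours, that equilibrium signals are truncated Pareto distributions, and they study the limit as costs vanish. The first step in our proof of Theorem \ref{monopoly} is their argument. Such signals also appear in \citet{RS} and, with search, in \citet{DH}. \citet{AW} show that the monopoly equilibrium is unique when the value is $0$ or $1$, the outside option is zero and marginal cost is unbounded. We add uniqueness for an arbitrary prior and monotonicity in the outside option, which is what a search market requires.

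Our class of costs is the one that \citet{MRT} use to study screening. Our decomposition of the price distribution into a marginal cost and a multiplier parallels their cost-compensating allocations, which rest on \citet{DM}. Convexity of $1/\phi''$ is $(-1)$-concavity of $\phi''$, in the sense that \citet{CN} apply to densities.

\citet{Guo} finds non-monotone effects of evaluation costs on prices when signals come from an ordered family, and \citet{You} reports a non-monotone effect with rationally inattentive consumers. \citet{Zhang} finds that early disclosure of prices benefits consumers when inspection has two fixed stages. Our results show that this need not be so when learning is flexible.

\section{The Model}\label{model}

There are unit masses of firms and consumers. Production is free and prices are nonnegative. Match values are i.i.d.\ draws from a nondegenerate prior $F_0$ with finite mean $\mu>0$. Let $J$ be the smallest closed interval containing its support. A consumer wants one unit and has an outside option of $0$. She visits firms at random, without recall. Her first visit is free and each later one costs $c>0$. A deviation by one firm does not change her beliefs about the others, and she breaks ties in favor of buying.

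During a visit she chooses a signal, which we identify with the distribution $F$ of her posterior mean. Write
\[I_F(t)=\int (x-t)_+\,dF(x),\qquad I_0=I_{F_0},\qquad \uI(t)=(\mu-t)_+ .\]
The functions $I_F$ that some signal generates are exactly the convex functions between $\uI$ and $I_0$ \citep{GK}. We call such $F$ \emph{feasible}. The signal costs $C(F)=\kappa\int\phi\,dF$, where $\kappa>0$ and $\phi:J\to\mathbb R$ is continuous, strictly convex and differentiable on $\interior J$, with $\phi(\mu)=\phi'(\mu)=0$.

With two possible values this class includes the entropy cost. It also includes the model of JW.\footnote{There $\phi(x)=(x-\mu)^2$ and any $F$ with mean $\mu$ is allowed. The gross payoff has slope in $[0,1]$, so a consumer who put mass outside $[\mu-1/(2\kappa),\mu+1/(2\kappa)]$ would gain by moving it and some mass on the other side of $\mu$ toward each other. Their model is therefore ours with a two-point prior whose support lies outside that interval.}

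Let $M$ be the measure on $\interior J$ with $M((x,x'])=\kappa\phi'(x')-\kappa\phi'(x)$. It has no atoms and its support is $J$. By Tonelli's theorem,
\begin{equation}\label{cost}
C(F)=\int (I_F-\uI)\,dM .
\end{equation}

\subsection{Reducing the Market to One Visit}

Let $a$ be a consumer's payoff if she leaves the current firm. She buys at price $p$ if her posterior mean is at least the \emph{threshold} $t=a+p$. Let $G$ be the distribution of thresholds across firms. Her \emph{surplus} $S$ is her expected payoff from a visit in excess of $a$.

A \emph{visit equilibrium} at $a\in\mathbb R$ requires that consumers learn optimally and that $G$ be concentrated on thresholds that maximize profit per visit. With \emph{observable} prices, a consumer chooses $F$ after seeing $t$. With \emph{hidden} prices, she chooses $F$ first, to maximize
\[U(F,G)=\int I_F\,dG-C(F),\]
and firms maximize $(t-a)F([t,\infty))$. Here $F$ may be the average of different signals used on different visits. Since $U$ is linear in $F$, this average is optimal whenever they all are. As in JW, profit always means profit per visit.

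A \emph{market equilibrium} is a number $a$ and a visit equilibrium at $a$ such that $a=\max\{0,a+S-c\}$. Equivalently, $a\ge0$ and $S\le c$, with $S=c$ if $a>0$. Search is \emph{active} if $a>0$. A consumer's payoff is $\Phi=a+S$.

Let $\cS(a)$ be the set of visit-equilibrium surpluses at $a$. We call $\cS$ (strictly) decreasing if, whenever $a<a'$, each element of $\cS(a)$ is (strictly) above each element of $\cS(a')$.

\begin{lemma}\label{clear}
Let $0<\bar a\le\infty$. Suppose that on $[0,\bar a)$ the correspondence $\cS$ is decreasing, has a closed graph, and has nonempty compact intervals as values. Suppose also that $\max\cS(a)\to0$ as $a\uparrow\bar a$, and that no visit equilibrium at $a\ge\bar a$ has positive surplus. Then a market equilibrium exists, and raising $c$ weakly lowers $a$. The value of $a$ is unique for all but countably many $c$, and for every $c$ if $\cS$ is strictly decreasing.
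\end{lemma}

\section{Learning at a Known Price}\label{consumer}

A consumer who sees threshold $t$ obtains the surplus
\[W(t)=\max_{F\text{ feasible}}\{I_F(t)-C(F)\}.\]
The function $W$ is convex and nonincreasing. She buys with probability $D(t)=-W'(t^-)$.

A \emph{window} is an interval $[\ell,h]\subset\interior J$ that contains $\mu$ and has $M([\ell,h])=1$. It is \emph{attainable} if the distribution on $\{\ell,h\}$ with mean $\mu$ is feasible. We index windows by $\ell$ and write
\[B=\mu-\ell,\qquad \Delta=h-\ell,\qquad t(\ell)=\int_\ell^h x\,dM,\qquad s(\ell)=\int_\ell^\mu(\mu-x)\,dM .\]
When $\phi$ is $C^2$ with $\phi''>0$, we also write
\[r(x)=\frac1{\kappa\phi''(x)},\qquad L=\frac{(h-\mu)\,r(\ell)+(\mu-\ell)\,r(h)}{\Delta}.\]
Thus $L$ is the height at $\mu$ of the chord of $r$ over the window. If the posterior mean followed a diffusion with variance $\sigma^2(x)$, sampled at flow cost $\gamma$, It\^o's formula would give $r=\sigma^2/(2\gamma)$. So $r$ measures how quickly the consumer learns.

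\begin{lemma}\label{window}
If a window is attainable, then $W(t(\ell))=s(\ell)$. Suppose that $\phi$ is $C^2$ with $\phi''>0$. In the interior of any interval of attainable windows, $t(\ell)$ is strictly increasing, $D=B/\Delta$ and $D'=-L/\Delta^2$.
\end{lemma}

Define $x_\pm\in\interior J$ by $\kappa\phi'(x_\pm)=\pm1$, if such points exist. The prior is \emph{slack} if both exist and every window is attainable. In that case $\ell$ ranges over $[x_-,\mu]$. The prior is always slack in JW, and any prior is slack when $\kappa$ is large.

\section{The Pricing Game with Observable Prices}\label{observable}

\begin{proposition}\label{obs}
With observable prices, $\cS$ satisfies the hypotheses of Lemma \ref{clear} with $\bar a=\infty$. In particular a market equilibrium exists. Raising $c$ weakly lowers $a$ and weakly raises profit.
\end{proposition}

Firms maximize $(t-a)D(t)$. Wherever the formulas of Lemma \ref{window} apply, the first-order condition gives
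\begin{equation}\label{foc}
p=\frac{B\Delta}{L},\qquad \text{profit}=\frac{B^2}{L}.
\end{equation}
With the quadratic cost and $s(\ell)=c$, these are JW's $\sqrt{c/\kappa}$ and $2c$.

\subsection{Comparative Statics}

Let
\[\varepsilon(\kappa)=\frac{(x_+-\mu)\,\phi''(x_+)}{\phi'(x_+)}\]
be the elasticity of marginal cost at $x_+$.

\begin{theorem}\label{obsstat}
Suppose that $\phi$ is $C^3$ with $\phi''>0$ on $\interior J$, and that $x_+$ exists for every $\kappa\in[\kappa_1,\kappa_2]$. For all sufficiently small $c$ and all such $\kappa$, the equilibrium is unique, all firms charge the same price $p$, and $\Phi$ is strictly decreasing in $\kappa$. As $c\to0$, uniformly in $\kappa$, profit is asymptotic to $2c$,
\[p\sim(x_+-\mu)\sqrt{2c\kappa\,\phi''(\mu)},\qquad\text{and}\qquad \frac{\partial\ln p}{\partial\ln\kappa}\to\frac12-\frac1{\varepsilon(\kappa)}.\]
\end{theorem}

Two forces are at work. A higher $\kappa$ makes a consumer more ready to give up after bad news, which lowers $B$. It also raises $\Delta/L$, or lowers it, according to how little or how much the top of the window retreats. When marginal cost rises steeply, the top hardly moves and the price goes up.

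For the quadratic cost $\varepsilon=1$, and the price falls. Now take equally likely values $0$ and $1$ and the entropy cost, so that $\phi'(x)=\ln(x/(1-x))$. Then $\varepsilon=\kappa\sinh(1/\kappa)$. At small search costs, the price therefore \emph{rises} with the information cost for all $\kappa$ below a cutoff of about $0.459$.

\section{Pricing After Learning}\label{hidden}

We now turn to hidden prices. For $a<\mu$ and $0<y<\mu-a$, let $P_{a,y}$ be the distribution on $[\ell,h]$ defined by
\begin{equation}\label{pareto}
P_{a,y}([t,\infty))=\frac{y}{t-a}\ \text{ for } t\in[\ell,h],\qquad \ell=a+y,\qquad y\ln\Big(1+\frac{h-\ell}{y}\Big)=\mu-\ell .
\end{equation}
The last equation says that its mean is $\mu$. Every threshold in $[\ell,h]$ earns a profit of $y$ against it.

Conversely, any $\ell<\mu<h$ determine a unique $y$ through the last equation, and hence a unique $a$. Differentiating that equation shows that
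\begin{equation}\label{ymono}
y\text{ is strictly decreasing in each of }\ell\text{ and }h .
\end{equation}

\subsection{A Single Seller}

\begin{theorem}\label{monopoly}
Let $a<\mu$. There is a smallest $y$, denoted $y(a)$, for which $P_{a,y}$ is feasible and $M([\ell,h])\le1$. Let $F=P_{a,y(a)}$ and $K=\{t\in[\ell,h]:I_F(t)=I_0(t)\}$. The visit equilibria are exactly the pairs $(F,G)$ with
\[G=M|_{[\ell,h]}+\nu,\]
where $\nu$ is a nonnegative measure on $K$ of mass $1-M([\ell,h])$. Such a pair exists. Profit is $y(a)$ and
\[S=\int_\ell^\mu(\mu-x)\,dM+\int I_0\,d\nu .\]
If $a\ge\mu$, no visit equilibrium has positive surplus.
\end{theorem}

The part $M|_{[\ell,h]}$ of the price distribution just repays the consumer's marginal cost of learning. The remaining mass can sit only at thresholds about which she has nothing left to learn.

If a window with $\ell<\mu<h$ is attainable, so is the less informative Pareto distribution with that support. This links the two regimes.

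\begin{corollary}\label{same}
Let $[\ell,h]$ be an attainable window with $\ell<\mu<h$, and let $y$ solve \eqref{pareto}. The unique visit equilibrium at $a=\ell-y$ has $G=M|_{[\ell,h]}$ and surplus $s(\ell)=W(t(\ell))$.
\end{corollary}

\subsection{The Search Market}

\begin{theorem}\label{market}
With hidden prices, a market equilibrium exists for every $F_0$, $\phi$, $\kappa$ and $c$. All equilibria have the same continuation value $a\in[0,\mu)$, the same signal $P_{a,y(a)}$, the same profit $y(a)$ and the same nondegenerate interval of prices $[y(a),h-a]$. Moreover:
\begin{enumerate}
\item[(i)] Search is active if and only if $c<\min\cS(0)$.
\item[(ii)] Raising $c$ weakly lowers $a$ and weakly raises profit.
\item[(iii)] The price distribution is unique as well if $M([\ell,h])=1$ or $K$ is a single point. One of these holds whenever $(t-a)F_0([t,\infty))$ is strictly quasiconcave on $J\cap(a,\infty)$.
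\end{enumerate}
\end{theorem}

The only freedom left is the division of $\nu$ among several points of $K$. With the quadratic cost and a slack prior, $h-\ell=1/(2\kappa)$, prices are uniform and $S=\kappa(\mu-\ell)^2$. This recovers Theorems 6.2 and 6.5 of JW.\footnote{The valuation distributions displayed in those theorems omit the shift by $a$. The formula in their appendix agrees with \eqref{pareto}.}

\subsubsection{Comparative Statics with Hidden Prices}

\begin{theorem}\label{hidstat}
Suppose that $\phi$ is $C^3$ with $\phi''>0$ on $\interior J$.
\begin{enumerate}
\item[(i)] If search is active and, for all nearby $\kappa$, the equilibrium support $[\ell,h]$ is an attainable window, then $\partial\Phi/\partial\kappa$ has the sign of
\[(y+\Delta)\ln(1+\Delta/y)\,c\,r(\ell)-y\,(B-c)\,r(h).\]
\item[(ii)] If $x_+$ exists for every $\kappa\in[\kappa_1,\kappa_2]$ and $c$ is sufficiently small, then on that interval every quantile of the price distribution is strictly decreasing in $\kappa$, and $\Phi$ is strictly increasing in $\kappa$.
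\end{enumerate}
\end{theorem}

Part (ii) needs no restriction on the shape of $\phi$. When search is cheap, the same increase in information costs therefore hurts consumers who see prices early and helps consumers who see them late.

\subsection{Other Information Costs}

A \emph{posterior-separable} cost charges the expected increase in a convex function of the whole posterior belief. With two states the mean determines the belief, so Theorem \ref{market} applies to every such cost that has the regularity we require of $\phi$. The next result shows that the theorem stops there.

\begin{proposition}\label{three}
There are a three-point prior and a smooth posterior-separable cost for which, when $c$ is large, the market with hidden prices has two equilibria with different signals and different profits.
\end{proposition}

\section{When Does Transparency Help Consumers?}\label{who}

Superscripts $o$ and $h$ refer to observable and hidden prices. Each comparison below holds for every selection of equilibria.

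\begin{theorem}\label{transp}
\leavevmode
\begin{enumerate}
\item[(i)] For any prior and cost, $\Phi^o>\Phi^h$ if $c$ is sufficiently small.
\item[(ii)] Suppose that the prior is slack, that $\phi$ is $C^2$ with $\phi''>0$, and that $1/\phi''$ is convex on $[x_-,x_+]$. Then $\Phi^o>\Phi^h$ for every $c$. If search is active with hidden prices, profit is strictly higher with hidden prices.
\item[(iii)] For every $\beta>1$ there is a market with a slack prior, with $\phi$ of class $C^2$, $\phi''>0$ and $(1/\phi'')^\beta$ convex, in which $\Phi^h>\Phi^o$.
\end{enumerate}
\end{theorem}

Part (ii) covers every log-concave $\phi''$. In the diffusion interpretation it covers every convex variance function, such as that of a geometric Brownian motion or a square-root process, as long as the prior is slack. JW's ranking is the case of a constant variance. Convexity of $(1/\phi'')^\beta$ becomes a weaker requirement as $\beta$ grows, so part (iii) shows that the exponent $1$ is the best possible.

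The idea behind (ii) comes from Corollary \ref{same}: on a given window the two regimes deliver the same surplus, so only prices need to be compared. If learning is quick at the edges of the window, then $L$ is large and the observable price \eqref{foc} is low. Convexity of $r$ guarantees that it is lower than the mean hidden price.

Slackness cannot be dropped either.

\begin{theorem}\label{binary}
Let the value be $\uv+1$ with probability $\rho\in(0,1)$ and $\uv$ otherwise. Define $\eta>0$ by $\eta\ln(1+1/\eta)=\rho$, and suppose that $\uv>\eta$ and $c<\rho$. For every $\phi$,
\[\liminf_{\kappa\to0}\,(\Phi^h-\Phi^o)\ \ge\ \min\Big\{\uv,\frac{\rho}{1-\rho}\Big\}-\eta\ >\ 0 .\]
If also $\uv<\rho/(1-\rho)$, then $\Phi^o\to0$, while $\liminf\Phi^h\ge\uv-\eta+c$.
\end{theorem}

For example, let the values $1/2$ and $3/2$ be equally likely, so that $\eta\approx0.398$, and let $c<1/2$. When information is cheap and prices are hidden, consumers search actively and obtain more than $0.1+c$. When prices are observable, they obtain almost nothing. A firm that shows a high price induces consumers to find out whether their value is high, and then extracts nearly all of it. A firm whose price is hidden cannot steer learning. Consumers who expect a low price learn only part of the truth, and that makes a high price unprofitable.

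\section{Discussion}\label{discussion}

Uniqueness and price dispersion are general features of hidden prices when the cost of information depends on the posterior mean. The effects of information costs and of price disclosure depend on the learning technology, through the elasticity of $\phi'$, the convexity of $1/\phi''$ and the limits imposed by the prior.

Several questions remain open. Mutual information with more than two states lies outside our class, and Proposition \ref{three} does not decide whether uniqueness holds for it. We sign the effect of $\kappa$ on prices only for small search costs. The condition in Theorem \ref{transp}(ii) is sharp among the powers of $1/\phi''$, but we do not claim that it is necessary. Nor do we know which priors with a density preserve the consumer ranking at all search costs once they constrain learning. Finally, we have not extended JW's finding that a monopolist prefers observable prices.

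\appendix
\section{Omitted Proofs}

We use one identity repeatedly. If $G=M|_{[\ell,h]}+\nu$ is a probability measure, then \eqref{cost} gives, for every feasible $F$,
\begin{equation}\label{identity}
U(F,G)=\int\uI\,dG+\int(I_F-\uI)\,d\nu-\int_{\mathbb R\setminus[\ell,h]}(I_F-\uI)\,dM .
\end{equation}

\subsection{Lemma \ref{clear} Proof}
\begin{proof}
If $\min\cS(0)\le c$, take $a=0$. Otherwise let $a^*=\sup\{a:\max\cS(a)\ge c\}<\bar a$. The closed graph gives $\min\cS(a^*)\le c\le\max\cS(a^*)$, so $c\in\cS(a^*)$.

Suppose that $a<a'$ are equilibrium values at costs $c$ and $c'$, with surpluses $S$ and $S'$. Then $c'=S'\le S\le c$, and the middle inequality is strict if $\cS$ is strictly decreasing. This proves monotonicity in $c$, and uniqueness in the strict case. It also shows that the convex hulls of the sets of equilibrium values for different $c$ have disjoint interiors. Only countably many can be nondegenerate.
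\end{proof}

\subsection{Lemma \ref{window} Proof}
\begin{proof}
We first justify the formula for $D$ in the text. The feasible set is weakly compact and uniformly integrable, and $C$ is lower semicontinuous, so the maximum defining $W$ is attained. If $F$ is optimal at $t$, then $I_F-C(F)$ touches $W$ from below at $t$, so $F([t,\infty))\le-W'(t^-)$. A limit of optimal signals at points of differentiability $t_n\uparrow t$ attains this bound.

Let $G=M|_{[\ell,h]}$, which has mean $t(\ell)$. By Jensen's inequality and \eqref{identity},
\[I_F(t(\ell))-C(F)\le U(F,G)\le\int\uI\,dG=s(\ell).\]
Both inequalities are equalities for the distribution on $\{\ell,h\}$, since its $I_F$ is affine on the window and equals $\uI$ elsewhere.

In the smooth case, differentiation with respect to $\ell$ gives $h'=r(h)/r(\ell)$, $t'=\Delta/r(\ell)$ and $s'=-B/r(\ell)$. Hence $D=-s'/t'=B/\Delta$. Also $(B/\Delta)'=-(h-\mu+Bh')/\Delta^2$, and dividing by $t'$ gives $-L/\Delta^2$.
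\end{proof}

Write $t_+=t(\mu)$ and $t_-=t(x_-)$. If $x_+$ exists, then $W=0$ on $[t_+,\infty)$. If the prior is slack and $\phi$ is smooth as above, then $D=1$ on $(-\infty,t_-]$ and $D(t_+)=0$, because $D$ is nonincreasing, left-continuous and at most $1$.

\subsection{Proposition \ref{obs} Proof}
\begin{proof}
Let $\pi(a)=\sup_{t\ge a}(t-a)D(t)$, and let $T(a)$ be the set of maximizers. The function $\pi$ is nonincreasing and $1$-Lipschitz, and it is positive if and only if $W(a)>0$. If $W(a)=0$, then $\cS(a)=\{0\}$.

Suppose that $\pi(a)>0$. The function $D$ is upper semicontinuous, and
\[(t-a)D(t)\le 2W\big((t+a)/2\big)\le 2I_0\big((t+a)/2\big)\to0\quad\text{as }t\to\infty .\]
So $T$ is nonempty, compact-valued and upper hemicontinuous near $a$. The set $\cS(a)$ is the convex hull of $W(T(a))$, and it lies in $[0,W(a)]$. It follows that $\cS$ has a closed graph and tends to $0$.

Let $a<a'$ with $\pi(a')>0$, and take $t\in T(a)$ and $t'\in T(a')$. Adding the two optimality conditions gives $D(t)\ge D(t')>0$. If $t>t'$, then $D(t)=D(t')$, and $t$ would beat $t'$ at $a'$. Hence $t\le t'$, and $\cS$ is decreasing. Lemma \ref{clear} and the monotonicity of $\pi$ complete the proof.
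\end{proof}

\subsection{Theorem \ref{obsstat} Proof}\label{obsstatproof}
\begin{proof}
All estimates are uniform in $\kappa\in[\kappa_1,\kappa_2]$. Windows with small $B$ are attainable: on such a window the two-point distribution has $I_F\le B$, whereas $I_0\ge I_0(x_+)>0$. By Lemma \ref{window}, there is therefore a $\delta>0$ such that on $[t_+-\delta,t_+]$ the function $D$ is $C^2$, $D(t_+)=0$ and $2D'+\delta|D''|<0$.

For $a\in(t_+-\delta,t_+)$, profit is strictly concave on $[a,t_+]$ and zero beyond. Its unique maximizer solves $a=t+D/D'$, and so is strictly increasing in $a$. Thus $\cS$ is single-valued and strictly decreasing on this interval. For small $c$, take the window with $s(\ell)=c$ and the price \eqref{foc}. Then $a=t(\ell)-p$ is positive and lies in the interval, so this is an equilibrium. Since $\cS$ is decreasing everywhere, there is no other.

Let a dot denote $-\kappa\,\partial/\partial\kappa$ at fixed $c$, and put $\theta=c/B$. For $u\in[0,1]$, define $x_u$ by $\kappa\phi'(x_u)-\kappa\phi'(\ell)=u$, so that $x_1=h$. Differentiating $s(\ell)=c$ and this equation gives
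\begin{equation}\label{dots}
\dot B=\theta\, r(\ell),\qquad \dot x_u=(u-\theta)\,r(x_u).
\end{equation}
As $c\to0$ we have $B^2\sim2c\,r(\mu)$, $L\to r(\mu)$ and $\Delta\to x_+-\mu$. With \eqref{foc}, this gives the asymptotic price and profit. It also gives $\theta\to0$ and $\dot B/B\to1/2$.

The ratio $\Delta/L$ is a $C^1$ function of $(B,\kappa)$ up to $B=0$, where it equals $\kappa(x_+-\mu)\phi''(\mu)$. Since $\phi'(x_+)=1/\kappa$, the elasticity of this value in $\kappa$ is $1-1/\varepsilon$. As $\dot B\to0$, the elasticity of $p$ tends to $-\frac12+1-1/\varepsilon$.

Finally, $\Phi=t(\ell)-p+c$ and $t(\ell)=\int_0^1x_u\,du$. By \eqref{dots}, $\dot t$ has a positive limit, while $\dot p\to0$. So $\Phi$ falls with $\kappa$.
\end{proof}

\subsection{Theorem \ref{monopoly} Proof}
\begin{proof}
Let $(F,G)$ be a visit equilibrium with profit $y$. If $y=0$, then $F((a,\infty))=0$, so $a\ge\mu$ and the surplus is not positive. Suppose from now on that $y>0$.

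\begin{claim}
$F$ and $G$ have the same support $[\ell,h]$, where $\ell=a+y$, and $F([t,\infty))=y/(t-a)$ on it.
\end{claim}
\begin{proof}
Let $T$ be the set of optimal thresholds. It is closed by upper semicontinuity, and bounded because $F$ has a finite mean. It lies in $\supp F$, since any other threshold can be raised without losing sales. Thus $\supp G\subset T\subset\supp F$.

If $x_1<x_2$ lie in $\supp F$, then $G((x_1,x_2))>0$. Otherwise the continuous function $x\mapsto\int(x-t)_+dG(t)-\kappa\phi(x)$ would be strictly concave on $[x_1,x_2]$, and the consumer would gain by pooling small equal masses near $x_1$ and $x_2$. It follows that $\supp G$ has no gaps, and that $\supp F$ has no point below or above it. So $\supp G=T=\supp F=[\ell,h]$, and equal profits give the formula.
\end{proof}

In particular $a<\ell\le\mu$, which proves the last sentence of the theorem. Define $K$ as in the theorem, using this $F$.

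\begin{claim}
$F=P_{a,y}$, and $G=M|_{[\ell,h]}+\nu$ for a nonnegative measure $\nu$ on $K$.
\end{claim}
\begin{proof}
Take $t\in[\ell,h]\setminus K$, which must lie in $\interior J$. Replace $I_F$ on $[t-\delta,t+\delta]$ by its chord. For small $\delta$ the result is feasible. The increment $b$ is concave on that interval and is not identically zero, since $t\in\supp F$. Hence $b(t)\ge\frac12\max b>0$. Optimality and \eqref{cost} give $\int b\,dG\le\int b\,dM$, so
\[G(\{t\})\le2M([t-\delta,t+\delta])\to0 .\]
Thus $G$ has no atoms outside $K$. If $\ell=h$, both would equal $\mu$. Then $K$ would be empty, because $I_0(\mu)>0$, although $G$ is a point mass. So $\ell<h$ and $F=P_{a,y}$.

On $(\ell,h)$ the density of $F$ is bounded away from zero. Let $b\ge0$ be $C^2$ with compact support in $(\ell,h)$. For small $\delta$ the function $I_F-\delta b$ is convex and equals $\uI$ off $[\ell,h]$, so it is feasible. Hence $\int b\,d(G-M)\ge0$. If $\supp b$ misses $K$, then $I_F+\delta b$ is feasible too, and equality holds. Together with the statement about atoms, applied at $\ell$ and $h$, this proves the claim.
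\end{proof}

Conversely, any such pair with $F$ feasible is an equilibrium. Firms are optimizing by \eqref{pareto}. The consumer is optimizing by \eqref{identity}, since $I_F=I_0$ on $K$ and $I_F=\uI$ off $[\ell,h]$. The formula for $S$ follows from \eqref{identity} as well. So $P_{a,y}$ is an equilibrium signal exactly when
\begin{equation}\label{tight}
\text{it is feasible,}\qquad M([\ell,h])\le1,\qquad\text{and either } M([\ell,h])=1\text{ or }K\ne\emptyset .
\end{equation}

Let $Y$ be the set of $y\in(0,\mu-a)$ that satisfy the first two conditions. It contains every $y$ close to $\mu-a$, because the support then shrinks to $\mu$ and $I_0(\mu)>0$. It is relatively closed. It is bounded away from $0$, because $I_{P_{a,y}}(t)\to\mu-a$ for each $t>a$ as $y\to0$, whereas $I_0$ vanishes at infinity. So $Y$ has a minimum $y(a)$. If the third condition failed there, $[\ell,h]$ would lie in $\interior J$ and a slightly smaller $y$ would belong to $Y$. Thus $y(a)$ satisfies \eqref{tight}.

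For uniqueness we compare two Pareto distributions. We allow different values of $a$, as this is needed in the next proof.

\begin{claim}\label{cross}
Let $F_i=P_{a_i,y_i}$, $i=1,2$, be distinct distributions satisfying \eqref{tight}, with $a_1\le a_2$. Then $a_1<a_2$, $\ell_1\le\ell_2$ and $h_1\le h_2$. There is a $\xi\in[\ell_2,h_1]$ with $K_1\subset[\ell_1,\xi]$ and $K_2\subset[\xi,h_2]$.
\end{claim}
\begin{proof}
Put $R_i(t)=1+(t-\ell_i)_+/y_i$ and $Z_i(t)=\mu-\ell_i-\int_{\ell_i}^t dx/R_i(x)$. Then $Z_i$ is strictly decreasing, $Z_i(h_i)=0$ and $I_{F_i}=\max\{Z_i,0\}$. The derivative of $Z_2-Z_1$ has the sign of $R_2-R_1$.

Say that $F_i$ is \emph{nested} in $F_j$ if $\ell_j<\ell_i$, $h_i<h_j$ and $I_{F_i}<I_{F_j}$ on $[\ell_i,h_i]$. This is impossible, since it would give $K_i=\emptyset$ and $M([\ell_i,h_i])<1$.

Suppose that $\ell_2\le\ell_1$. Then $y_2<y_1$, so $R_2>R_1$ and $Z_2>Z_1$ on $(\ell_2,\infty)$. Hence $h_2>h_1$. Since $F_1$ is not nested in $F_2$, we must have $\ell_2=\ell_1$, and thus $a_1<a_2$. The claim holds with $\xi=\ell_1$.

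Suppose that $\ell_2>\ell_1$. Then $R_2-R_1$ is negative on $(\ell_1,\ell_2]$ and affine afterwards. So there is a $\xi\in(\ell_2,\infty]$ with $Z_2<Z_1$ on $(\ell_1,\xi)$ and $Z_2>Z_1$ on $(\xi,\infty)$. If $a_1=a_2$, then $y_2>y_1$ and $\xi=\infty$. If $\xi>h_1$, then $F_2$ is nested in $F_1$. Therefore $\xi\le h_1$, which gives $a_1<a_2$ and $h_1\le h_2$. Finally, $I_{F_1}<I_{F_2}\le I_0$ on $(\xi,h_1]$, and $I_{F_2}<I_{F_1}\le I_0$ on $[\ell_2,\xi)$.
\end{proof}

By the claim, only one $y$ satisfies \eqref{tight} at a given $a$.
\end{proof}

\subsection{Theorem \ref{market} Proof}
\begin{proof}
We check the hypotheses of Lemma \ref{clear} with $\bar a=\mu$. By Theorem \ref{monopoly}, $\cS(a)$ is a nonempty compact interval. Its elements are at most $I_F(\ell)=\mu-\ell<\mu-a$, so they tend to $0$ as $a\uparrow\mu$.

Take visit equilibria $(F_i,G_i)$ at $a_1<a_2<\mu$, and take $\xi$ from Claim \ref{cross}. For $t<\xi$,
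\[G_2((-\infty,t])=M([\ell_2,t])\le M([\ell_1,t])\le G_1((-\infty,t]).\]
For $t\ge\xi$,
\[G_1((t,\infty))=M((t,h_1])\le M((t,h_2])\le G_2((t,\infty)).\]
So $G_2$ first-order stochastically dominates $G_1$. They differ, because the support determines $a$. The function $I_{F_2}$ is strictly decreasing on $(-\infty,h_2]$, which contains both supports. Hence
\[U(F_2,G_2)<U(F_2,G_1)\le U(F_1,G_1),\]
and $\cS$ is strictly decreasing. Claim \ref{cross} and \eqref{ymono} also show that $y(a)$ is strictly decreasing.

For the closed graph, let $a_n\to a<\mu$, with visit equilibria $(F_n,G_n)$. By the monotonicity just proved, the supports lie in a common compact subset of $J$ and $y(a_n)$ is bounded away from $0$. Along a subsequence, $y(a_n)$, $F_n$ and $G_n$ converge. The limit $F$ is a Pareto distribution at $a$, possibly degenerate, whose support contains that of the limit $G$. So firms are optimizing. Since $I_{F_n}\to I_F$ uniformly and $\phi$ is continuous, $U(F_n,G_n)\to U(F,G)$. Likewise $U(\tilde F,G_n)\to U(\tilde F,G)$ for each feasible $\tilde F$. So $F$ is optimal, and the limit is a visit equilibrium.

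Lemma \ref{clear} and Theorem \ref{monopoly} now give everything except the last sentence of (iii). At a point $t\in K$, the nonnegative function $I_0-I_F$ vanishes, so its left derivative is at most $0$. That is, $(t-a)F_0([t,\infty))\ge y$. If $K$ contained two points, strict quasiconcavity would make this inequality strict between them. Then $I_0-I_F$ would be strictly decreasing between two of its zeros, which is absurd. So $K$ has at most one point, and \eqref{tight} finishes the proof.
\end{proof}

\subsection{Theorem \ref{hidstat} Proof}
\begin{proof}
In (i), Corollary \ref{same} gives $s(\ell)=c$ and $\Phi=\mu-B-y+c$, and \eqref{dots} applies. Put $\Lambda=\ln(1+\Delta/y)$. Differentiating $y\Lambda=B$ and using $\dot\Delta=\dot h+\dot B$, we obtain
\begin{equation}\label{ydot}
\big[(y+\Delta)\Lambda-\Delta\big]\,\dot y=\Delta\dot B-y\dot h .
\end{equation}
The bracket is positive. So $\kappa\,\partial\Phi/\partial\kappa=\dot B+\dot y$ has the sign of $(y+\Delta)\Lambda\dot B-y\dot h$. Substituting \eqref{dots} and multiplying by $B$ proves (i).

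For (ii), the window with $s(\ell)=c$ is attainable for small $c$, as in Appendix \ref{obsstatproof}. As $c\to0$ we have $y\to0$ and $\Lambda\to\infty$, so $a=\ell-y\to\mu>0$. By Corollary \ref{same} and Theorem \ref{market}, this window gives the equilibrium. Moreover $y=B/\Lambda=o(B)$, $\dot B\sim B/2$, and $\dot h$ is bounded. Hence $\dot y>0$ by \eqref{ydot}, and $\Phi$ rises with $\kappa$.

The $u$-quantile of prices is $y+x_u-\ell$. By \eqref{dots},
\[\dot x_u-\dot\ell=u\,r(x_u)-\theta\,\big(r(x_u)-r(\ell)\big).\]
Here $r$ is bounded away from zero, $|r(x_u)-r(\ell)|$ is at most a constant times $u$, and $\theta\to0$. So this expression is nonnegative for all $u$ when $c$ is small. Every quantile therefore falls with $\kappa$.
\end{proof}

\subsection{Proposition \ref{three} Proof}
\begin{proof}
Let $\mu=\kappa=1$, fix $0<y_2<y_1<1$, and put $F_j=P_{0,y_j}$. Then $[\ell_1,h_1]\subset(\ell_2,h_2)$. The function $f=I_{F_2}-I_{F_1}$ is continuous and vanishes off $[\ell_2,h_2]$. It is strictly increasing on $[\ell_1,h_1]$, where $f'(t)=(y_1-y_2)/t$.

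Choose smooth functions $\phi_1,\phi_2$ on $\mathbb R$ with positive second derivatives, whose measures $M_j=\phi_j''\,dx$ satisfy $M_j([\ell_j,h_j])=1$. Choose them so that, on $[\ell_2,h_2]$, $M_1$ is close to a unit mass at $\ell_1$ and $M_2$ is close to a unit mass at $h_1$. Let $e_j=\int(\phi_2-\phi_1)\,dF_j$. Then $e_2-e_1=\int f\,d(M_2-M_1)>0$. After adding a constant to $\phi_2$, we may assume that $e_1<0<e_2$.

Let the values $1-R$, $1$ and $1+R$ have probabilities $\frac14$, $\frac12$ and $\frac14$, where $R$ is large. Describe a posterior by its mean $x$ and by $w$, the probability of the middle value less $\frac12$. Signals are the distributions of posteriors under which $(x,w)$ has mean $(1,0)$. Every pair with $|x-1|\le R/4$ and $|w|\le\frac14$ is a posterior.

Take a smooth convex function $\Gamma(z)\ge z_+$ with slopes in $[0,1]$ and with equality at $e_1$ and $e_2$. For large $N$, set
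\[\psi(x,w)=\phi_1(x)+\Gamma\big(\phi_2(x)-\phi_1(x)-Nw\big).\]
This function is smooth. It is convex, being the supremum over $\lambda\in[0,1]$ of $(1-\lambda)\phi_1+\lambda(\phi_2-Nw)-\Gamma^*(\lambda)$, where $\Gamma^*$ is the conjugate of $\Gamma$. Let a signal cost $\mathbb E\psi-\psi(1,0)$.

Since $\psi\ge\max\{\phi_1,\phi_2-Nw\}$, any signal whose mean has distribution $F$ satisfies $\mathbb E\psi\ge\int\phi_j\,dF$ for both $j$. Equality for $j$ is attained with $F=F_j$ and $w=(\phi_2(x)-\phi_1(x)-e_j)/N$, which is a signal when $N$ and $R$ are large. By \eqref{identity}, $F_j$ is optimal against $G_j=M_j|_{[\ell_j,h_j]}$ under the cost $\int\phi_j\,dF$. It is therefore optimal under $\psi$ too. Both pairs are visit equilibria at $a=0$, and so both are market equilibria if $c\ge I_0(0)$. Their profits are $y_1\ne y_2$.
\end{proof}

\subsection{Theorem \ref{transp} Proof}
\begin{proof}
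\textbf{Part (i).} The signal $\mu\pm\delta$ gains $\delta/2$ at $t=\mu$ and costs $o(\delta)$. So $W(\mu)>0$, and every optimal threshold $t$ at $a=\mu$ has $t>\mu$ and $D(t)>0$. An optimal signal at such a $t$ can be taken to have one realization above $\mu$ and one below. Use it with probability $\frac12$, learn nothing otherwise, and pool the two realizations at which there is no purchase. By strict convexity this yields more than $W(t)/2$, so $W(t)>0$. Hence $\min\cS^o(\mu)>0$. For smaller $c$ we have $a^o>\mu>a^h$, and so $\Phi^o=a^o+c>\Phi^h$.

\medskip\noindent\textbf{Part (ii).} The key step is a pair of inequalities.

\begin{claim}\label{cs}
Let $r$ be convex on a window with $\ell<\mu<h$, and let $y$ solve \eqref{pareto}. Then $B\Delta/L<t(\ell)-\ell+y$ and $B^2/L<y$.
\end{claim}
\begin{proof}
Translate so that $\ell=0$, and divide $x$, $y$ and $r$ by $\Delta$. All integrals are now over $[0,1]$. With $\Lambda=\ln(1+1/y)$,
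\[\int\frac1r=1,\qquad t=\int\frac xr,\qquad B=y\Lambda,\qquad L=(1-B)\,r(0)+B\,r(1),\]
and $r(x)\le(1-x)\,r(0)+x\,r(1)$.

The inequality $\ln(1+z)\le z/\sqrt{1+z}$ gives $B(B+\Lambda)=y(1+y)\Lambda^2\le1$. Therefore
\[\int\frac{r}{x+y}\le(B+\Lambda-1)\,r(0)+(1-B)\,r(1)<\frac{1-B}{B}\,r(0)+r(1)=\frac LB .\]
By the Cauchy--Schwarz inequality,
\[1\le\int\frac{x+y}{r}\int\frac r{x+y}<(t+y)\,\frac LB,\]
which is the first assertion.

For the second, let $g=y/(x+y)$. Then $\int g=B$, $\int(1-x)g^2=y(1-B)$ and $\int xg^2=yB-y^2/(1+y)$. By Cauchy--Schwarz again, $B^2\le\int g^2r\int1/r<yL$.
\end{proof}

For $\ell\in(x_-,\mu)$, let $y_\ell$ solve \eqref{pareto} on the window indexed by $\ell$. It is continuous and, by \eqref{ymono}, strictly decreasing in $\ell$. It tends to $\infty$ as $\ell\downarrow x_-$ and to $0$ as $\ell\uparrow\mu$. So each $a<\mu$ equals $\ell-y_\ell$ for exactly one $\ell=\ell_a$. By Corollary \ref{same}, $\cS^h(a)=\{s(\ell_a)\}$.

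With observable prices, any optimal threshold at $a<\mu$ is $t(\ell)$ for some $\ell\in[x_-,\mu)$. If $\ell>x_-$, then \eqref{foc} and Claim \ref{cs} give
\[t(\ell)-a=\frac{B\Delta}L<t(\ell)-\ell+y_\ell .\]
So $\ell-y_\ell<a$, that is, $\ell<\ell_a$. This also holds if $\ell=x_-$. As $s$ is strictly decreasing,
\begin{equation}\label{dominate}
\min\cS^o(a)>s(\ell_a)\qquad\text{for every }a<\mu .
\end{equation}

Now take market equilibria of the two regimes. If $a^o>a^h$, then $\Phi^o=a^o+c>\Phi^h$. If $a^o\le a^h$, then \eqref{dominate} and the monotonicity of $\cS^o$ give $S^h<S^o\le c$. This forces $a^h=a^o=0$, and again $\Phi^o>\Phi^h$.

Suppose that $a^h>0$. The preceding paragraph shows that $a^o>a^h$, so $S^o=S^h=c$. Some optimal observable threshold $t(\ell)$, with $\ell<\mu$, then has $s(\ell)\le c$. This means $\ell\ge\ell_{a^h}>x_-$. By \eqref{foc} and Claim \ref{cs}, profit with observable prices is $B^2/L<y_\ell\le y(a^h)$.

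\medskip\noindent\textbf{Part (iii).} Put $\alpha=1/\beta<1$ and $b=(1-\alpha)/(2-\alpha)$. Choose $N>1$ so large that the solution of $\zeta\ln(1+N/\zeta)=1$ satisfies $\zeta<b/2$. Then choose $\mu\in(0,1/N)$ so small that $(N\mu)^{2-\alpha}<\mu/2$. For $z>0$, let $\kappa=1$ and
\[\phi''(x)=\gamma_z\,\big(z+\max\{x,0\}\big)^{-\alpha},\]
where $\gamma_z$ makes $M([0,1])=1$. Then $(1/\phi'')^\beta$ is convex, and $\gamma_z\to1-\alpha$ as $z\to0$. Since $\phi''$ is not integrable at either end of the line, a sufficiently wide two-point prior is slack.

Consider the window with $h=N\mu$. Its lower end lies in $[-z^\alpha/\gamma_z,0]$ and so tends to $0$. Thus $y\to\zeta\mu$, and $a_z=\ell-y<0$ tends to $-\zeta\mu$. Its threshold $t_z$ is at most $\int_0^{N\mu}x\,dM$, which tends to $b(N\mu)^{2-\alpha}$. With observable prices and continuation value $a_z$, any threshold $t\le t_z$ earns at most $t_z-a_z$, and
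\[\limsup_{z\to0}\,(t_z-a_z)\le b(N\mu)^{2-\alpha}+\zeta\mu<b\mu .\]
The window $[0,1]$ has $D=\mu$, and its threshold tends to $b$. Its profit therefore has limit at least $b\mu$. For small $z$, every optimal threshold exceeds $t_z$, so $\max\cS^o(a_z)<W(t_z)$.

Fix such a $z$ and set $c=W(t_z)$. Translate the prior and $\phi$ to the right until $a_z>0$. By Corollary \ref{same}, $a^h=a_z$. Since $\cS^o$ is decreasing, $a^o<a_z$. Hence $\Phi^o\le a^o+c<\Phi^h$.
\end{proof}

\subsection{Theorem \ref{binary} Proof}
\begin{proof}
Write $\bar v=\uv+1$. Since $\ln(1+1/\eta)>1/(1+\eta)$, we have $\eta<\rho/(1-\rho)$.

Begin with hidden prices, and fix $a\in[0,\uv-\eta)$. Feasibility requires $\ell\ge\uv$. At a fixed $a$, the endpoint $h$ is decreasing in $y$, so
\[h\le h_0:=\uv+y_0\,(e^{\rho/y_0}-1),\qquad\text{where } y_0=\uv-a>\eta .\]
The function $y(e^{\rho/y}-1)$ is strictly decreasing and equals $1$ at $\eta$. Thus $h_0<\bar v$. The function $I_0$ is affine on $J$, so a feasible $I_F\ne I_0$ does not touch it in $\interior J$. Hence $K\subset\{\uv\}$.

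For each $t>\uv$, Theorem \ref{monopoly} now gives $G((t,\infty))\le M((t,h_0])$, which tends to $0$ with $\kappa$. So $G$ converges to a point mass at $\uv$. The consumer can choose to learn nothing, so her surplus is at least $\int\uI\,dG\to\rho>c$. Therefore $a^h>a$ for small $\kappa$, and
\[\liminf\Phi^h\ge\uv-\eta+c .\]

Turn to observable prices, and fix $a\in[0,\bar v)$ with $a>\uv-\rho/(1-\rho)$. Equivalently, $\rho(\bar v-a)>\uv-a$. Since $I_0-C(F_0)\le W\le I_0$, the convex functions $W$ converge uniformly to $I_0$. Thus $D(t)\to\rho$ on $(\uv,\bar v)$, and maximal profit has lower limit at least $\rho(\bar v-a)$.

Fix a small $\delta>0$. Thresholds up to $\uv+\delta$ earn at most $(\uv+\delta-a)_+$. Thresholds in $[\uv+\delta,\bar v-\delta]$ earn at most $(\bar v-\delta-a)D(\uv+\delta)$. Both bounds have limits strictly below $\rho(\bar v-a)$. So for small $\kappa$ every optimal threshold exceeds $\bar v-\delta$, and the surplus is at most $I_0(\bar v-\delta)\le\delta$. Hence $\max\cS^o(a)\to0$, and $a^o\le a$ for small $\kappa$. It follows that
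\[\limsup\Phi^o\le\Big(\uv-\frac\rho{1-\rho}\Big)_++c ,\]
which gives the stated gap. If $\uv<\rho/(1-\rho)$, we may take $a=0$. Then $a^o=0$ for small $\kappa$, and $\Phi^o\le\max\cS^o(0)\to0$.
\end{proof}

\end{document}
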